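\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{assumptions}[equation]{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Pc}{\mathbb{P}(\chi)}
\newcommand{\vsc}{\varSigma_\chi}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Divided differences and divisive weighted projective spaces]
{The equivariant $K$-theory and cobordism of divisive weighted
projective spaces, by divided differences}
\author{Claude}
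\date{Autonomous unpublished manuscript}
\keywords{Divisive weight vector, equivariant cobordism, equivariant
$K$-theory, piecewise algebra, Thom space}
\subjclass[2020]{Primary: 55N91; Secondary: 14M25, 19L47, 57R18}

\begin{abstract}
Harada, Holm, Ray and Williams identified the equivariant $K$-theory,
complex cobordism and cohomology rings of a divisive weighted
projective space with piecewise algebras on its fan. We prove their
theorem, integrally and for all three theories at once, by a single
induction. Each step matches the Thom isomorphism for a line bundle
with division by its Euler class, as in Newton interpolation. The
argument uses no GKM-theory, no coprimality of Euler classes, and no
structure theorem for the equivariant cobordism ring. We also show that
the $K$-theoretic statement fails for the non-divisive space
$\bP(2,2,3,3)$.
\end{abstract}

\maketitle

\section{Introduction}\label{in}

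Let $T$ be a compact torus of dimension $n$, and $Y$ a $T$-space. We
are concerned with three topological invariants of $Y$: the
Atiyah-Segal ring $K_T^*(Y)$ \cite{Seg}, tom Dieck's homotopical
cobordism ring $\MU_T^*(Y)$ \cite{tD}, and the Borel cohomology ring
$H_T^*(Y;R)$. Each is unreduced and graded over $\Z$, and no primes are
inverted. We write $E_T^*(Y)$ for any one of them, and regard it as an
algebra over its value $E_T^*$ on a point.

Our spaces are the weighted projective spaces $\Pc$ for which each
weight divides the next. They are called \emph{divisive}, and are toric
varieties, usually singular, whose fans we denote by $\vsc$. Our
purpose is to give a short proof of the following two results of
Harada, Holm, Ray and Williams \cite{HHRW}.

\begin{thm}\label{main1}
If $\chi$ is divisive, then the $K_T^0$-algebra $K_T^0(\Pc)$ is
isomorphic to that of integral piecewise Laurent polynomials on $\vsc$,
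and $K_T^1(\Pc)=0$.
\end{thm}

\begin{thm}\label{main2}
If $\chi$ is divisive, then the $\MU_T^*$-algebra $\MU_T^*(\Pc)$ is
isomorphic to that of piecewise cobordism forms on $\vsc$, and is
concentrated in even dimensions.
\end{thm}

The exact formulation is Theorem \ref{supmain}, which includes
cohomology and contains the whole of \cite[Theorem 5.5]{HHRW}.

The original proof decomposes $\Pc$ into invariant cells, and checks
the four hypotheses of the generalised GKM theorem of Harada, Henriques
and Holm \cite[Theorem 3.1]{HHH}. For cobordism, the check uses Sinha's
theorem that $\MU_T^*$ is an integral domain \cite{Sin}, together with
a coprimality criterion for Euler classes \cite[Lemma 5.2]{HHH}. The
outcome is a list of congruences, which is then translated into the
language of fans. Sarkar and Uma \cite{SU} and Sarkar and Song
\cite{SS} follow the same route for larger classes of spaces. For
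$K$-theory alone, Uma \cite{Uma} treats complete cellular toric
varieties, again by way of a GKM description, while Holm and Williams
\cite{HW} apply Mayer-Vietoris sequences to planar fans, smooth fans,
and fans with distant singular cones. The cohomological case goes back
to Bahri, Franz and Ray \cite{BFR1}.

The difficulty in the cellular approach is that the Euler class of a
$2i$-cell has $i$ factors, so divisibility by each of them must be
promoted to divisibility by their product. We avoid it by filtering
$\Pc$ from the opposite end. In place of the skeleta
$\bP(\chi_{n-i},\dots,\chi_n)$ we use the subspaces
$\bP(\chi_0,\dots,\chi_k)$, each of which is the Thom space of a
\emph{line} bundle over its predecessor. Given a piecewise element, we
subtract its value at the point at infinity, and divide by the Euler
class of this bundle. The quotient is a piecewise element for the
predecessor, to which induction applies.

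Both of our ingredients are known. The iterated Thom space structure is
due to Bahri, Franz and Ray \cite[Section 3]{BFR2}, following Al Amrani
\cite{AlA}. They use it to compute non-equivariant cohomology rings,
and it is recalled in \cite[Section 2]{HHRW} as a prelude to the cell
decomposition. Short exact Gysin sequences occur in \cite{Sin} and
\cite[Section 4]{HHRW}; the observation that they follow formally from
a splitting of tori is taken from Hausmann \cite[Section 1]{Hau}. Our
contribution is to combine the two into a Thom isomorphism for the
piecewise algebras themselves, namely Proposition \ref{divide}. We
prove both ingredients below, so that Theorem \ref{supmain} rests only
on the Thom isomorphism and on change of groups.

Section \ref{wps} describes the line bundles, and Section \ref{gysin}
the Gysin sequence. Piecewise algebras and the division step occupy
Section \ref{pial}, and the induction is carried out in Section
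\ref{coap}. Section \ref{nondiv} plays no part in the proof; it shows
that the hypothesis on $\chi$ cannot simply be omitted.

We write $[k]$ for $\{0,\dots,k\}$, and reserve $A$ and $B$ for
\emph{non-empty} subsets of $[n]$. Singletons $\{k\}$ are abbreviated
to $k$. A \emph{subtorus} is a closed connected subgroup, and all line
bundles are complex and $T$-equivariant. For toric terminology we refer
to \cite{Ful}.

\section{Weighted projective space}\label{wps}

In this section we fix notation for orbits and cones, and construct the
line bundles on which the induction depends.

Let $\chi=(\chi_0,\dots,\chi_n)$ be a vector of positive integers. The
compact Hausdorff space $\Pc$ is the quotient of
$\C^{n+1}\setminus\{0\}$ by the action
$s\cdot z=(s^{\chi_0}z_0,\dots,s^{\chi_n}z_n)$ of $\C^\times$. The
unimodular $s$ trace out a circle $T(\chi)$ in the coordinate torus
$T^{n+1}$, and $T=T^{n+1}/T(\chi)$ acts on $\Pc$. The standard basis
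vectors project to vectors $r_0,\dots,r_n$ in the Lie algebra
$\R^{n+1}/\R\chi$ of $T$. The fan $\vsc$ has one cone $\sigma_A$ for
each $A$, spanned by those $r_i$ with $i\notin A$; so
$\sigma_B\subseteq\sigma_A$ exactly when $A\subseteq B$.

Let $p_A\in\Pc$ have coordinates $1$ in the positions of $A$, and $0$
elsewhere. Its stabiliser $T_A$ is the image in $T$ of
$\{u\in T^{n+1}:u_a=1\text{ for all }a\in A\}$, and is therefore the
subtorus whose Lie algebra is spanned by $\sigma_A$. We identify the
orbit $O_A$ of $p_A$ with $T/T_A$. In particular, $O_k$ is the fixed
point $p_k$.

Now consider the invariant subspaces
\[
X_k\;=\;\{[z]:z_{k+1}=\dots=z_n=0\},
\]
which increase from $X_0=\{p_0\}$ to $X_n=\Pc$. Each is a finite
$T$-CW complex, with one cell over each face of the simplex $X_k/T$.

\begin{rem}\label{homotopy}
For $A\subseteq B\subseteq[k]$, the canonical projection $O_B\to O_A$
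replaces the coordinates in $B\setminus A$ by $0$. As a map into $X_k$
it is equivariantly homotopic to the inclusion of $O_B$, by scaling
those coordinates.
\end{rem}

From here to the end of Section \ref{coap} we take $\chi$ to be
divisive, so that $\chi_i$ divides $\chi_k$ whenever $i<k$. Dividing
all weights by $\chi_0$ affects neither $\Pc$ nor $T$. We may thus
suppose that $\chi_0=1$, and identify $T^n$ with $T$ by
$(u_1,\dots,u_n)\mapsto[1,u_1,\dots,u_n]$, as in \cite{HHRW}. The
coordinate characters are denoted by $\alpha_1,\dots,\alpha_n$, and
their monomials by $\alpha^w$ for $w\in\Z^n$; we also set $\alpha_0=1$.

\begin{prop}\label{thom}
For $1\leq k\leq n$, the map
$\pi\colon X_k\setminus\{p_k\}\to X_{k-1}$ that replaces $z_k$ by $0$
is a line bundle $L_k$, whose zero section is the inclusion of
$X_{k-1}$. Moreover:
\begin{enumerate}
\item[{\bf 1.}] the Thom space of $L_k$ is $X_k$, with basepoint $p_k$;
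\item[{\bf 2.}] for $A\subseteq[k-1]$, the circle bundle of
$L_k|_{O_A}$ is the projection $O_{A\cup k}\to O_A$.
\end{enumerate}
\end{prop}
\begin{proof}
For $i<k$, let $U_i\subseteq X_{k-1}$ be the open set where
$z_i\neq0$. Since $\chi_i$ divides $\chi_k$, the formula
\[
([z_0,\dots,z_{k-1}],v)\;\longmapsto\;
[z_0,\dots,z_{k-1},\,vz_i^{\chi_k/\chi_i}]
\]
gives a well-defined homeomorphism $U_i\times\C\to\pi^{-1}(U_i)$, whose
inverse has $v=z_kz_i^{-\chi_k/\chi_i}$. The transition maps and the
action of $T$ are linear in $v$, so $\pi$ is a line bundle. Its base is
compact, so its Thom space is the one-point compactification of
$X_k\setminus\{p_k\}$, which is $X_k$.

Choose an invariant metric on $L_k$. The torus is transitive on $O_A$,
and its $k$th coordinate circle rotates each fibre. So the vectors over
$O_A$ of any given positive length form a single orbit, and
$O_{A\cup k}$ is one such.
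\end{proof}

\section{The Gysin sequence}\label{gysin}

We now isolate the two properties that we require of a multiplicative
$T$-equivariant cohomology theory $E_T^*(-)$.

\begin{assumptions}\label{asss}\hfill
\begin{enumerate}
\item[{\bf 1.}] Line bundles $L$ over finite $T$-CW complexes $Y$ have
Thom classes, natural under pullback, and multiplication by the Thom
class is an isomorphism
$\varPhi\colon E_T^{*-2}(Y)\to\widetilde E_T^*(\Th(L))$.
\item[{\bf 2.}] For every subtorus $H\leq T$, the unit map
$E_T^*\to E_T^*(T/H)$ is epic.
\end{enumerate}
\end{assumptions}

The Euler class $e(L)\in E_T^2(Y)$ is the restriction of the Thom class
to the zero section, so
\begin{equation}\label{zerosec}
\varPhi(y)|_Y\;=\;e(L)\,y.
\end{equation}

Assumption \ref{asss}.1 is the usual Thom isomorphism of a
complex-oriented theory; see \cite[\S3]{Seg} for $K$, and
\cite{tD,CGK2} for $\MU$. It holds for the Borel theory
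$D^*(ET\times_T-)$ of any complex-oriented ring spectrum $D$, by the
non-equivariant Thom isomorphism. This covers $H_T^*(-;R)$ for every
evenly graded commutative ring $R$.

In all of these examples, the map in Assumption \ref{asss}.2 is the
restriction $E_T^*\to E_H^*$. Furthermore, $G\mapsto E_G^*$ is a
contravariant functor with respect to \emph{all} homomorphisms of tori.
For $K$-theory one pulls back representations, and for Borel theories
one uses the induced map of classifying spaces. An element of
$\MU_G^*$ is represented by a $G$-map from a representation sphere to
the Thom space over a Grassmannian of a representation, and is pulled
back by letting the new group act through $G$ (see also
\cite[\S1.1]{Hau}). Since a subtorus is a direct factor, there is a
retraction $T\to H$, and it induces a right inverse to restriction. So
Assumption \ref{asss}.2 holds as well.

\begin{lem}\label{short}
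Let $L$ be a line bundle over an orbit $O$, whose circle bundle is
$T/H$ for some subtorus $H$. Under Assumptions \ref{asss}, there is an
exact sequence
\[
0\lra E_T^{*-2}(O)\xrightarrow{\;e(L)\;}E_T^*(O)\lra E_T^*(T/H)\lra0.
\]
\end{lem}
\begin{proof}
By the Thom isomorphism and \eqref{zerosec}, these are the maps in the
long exact sequence of the pair $(D(L),S(L))$. The map to $E_T^*(T/H)$
is epic in every dimension, because the unit map factors through it.
The connecting homomorphisms therefore vanish.
\end{proof}

\section{Piecewise algebra}\label{pial}

We recall the algebras of \cite[Section 4]{HHRW}, and show that they
admit a Thom isomorphism of their own. Assumptions \ref{asss} remain in
force.

\begin{defn}\label{defP}
For each cone $\sigma$ of a rational fan $\varSigma$ in $\R^n$, let
$T_\sigma$ be the subtorus whose Lie algebra is spanned by $\sigma$.
The graded $E_T^*$-algebra of \emph{piecewise coefficients} is
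\[
P_E(\varSigma)\;=\;\lim_{\sigma\in\varSigma}E_T^*(T/T_\sigma),
\]
where the limit is formed along the projections
$T/T_\sigma\to T/T_\tau$ for $\sigma\subseteq\tau$.
\end{defn}

Lemma \ref{short} makes the terms explicit. Choose a basis
$w_1,\dots,w_m$ for $\sigma^\perp\cap\Z^n$, and let $H_c$ be the common
kernel of $\alpha^{w_1},\dots,\alpha^{w_c}$. The basis extends to one
for $\Z^n$, so the groups $T=H_0>\dots>H_m=T_\sigma$ are subtori, and
$T/H_c$ is the circle bundle of the product line bundle over
$T/H_{c-1}$ with fibre $\alpha^{w_c}$. Applying the lemma $m$ times
gives
\begin{equation}\label{quot}
E_T^*(T/T_\sigma)\;\cong\;E_T^*/J_\sigma,\qquad\text{where}\quad
J_\sigma=\big(e(\alpha^{w_1}),\dots,e(\alpha^{w_m})\big).
\end{equation}
The maps in the limit are homomorphisms of $E_T^*$-algebras, and so
become the quotient maps.

\begin{exa}\label{three}
For $K$-theory, $K_T^0=\Z[\alpha_1^{\pm1},\dots,\alpha_n^{\pm1}]$ and
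$e(\alpha^w)$ is a unit multiple of $1-\alpha^w$; the elements of
$P_K(\varSigma)$ are the \emph{piecewise Laurent polynomials}, repeated
in each even dimension. For cobordism, the elements of
$P_{\MU}(\varSigma)$ are the \emph{piecewise cobordism forms}. For
integral cohomology, $H_T^*=\Z[x_1,\dots,x_n]$ and $e(\alpha^w)$ is the
linear form $w\cdot x$, so we obtain the \emph{piecewise polynomials}.
The algebra $P_{HR}(\varSigma)$ is described likewise, using
homogeneous formal power series when $R$ is graded.
\end{exa}

We return to $\vsc$. Given $A\subseteq B$, write $f\mapsto f|_B$ for
the map $E_T^*(O_A)\to E_T^*(O_B)$ induced by projection. Call a family
of elements $f_A\in E_T^*(O_A)$ \emph{compatible} if $f_A|_B=f_B$
whenever $A\subseteq B$, and let $P_k^*$ be the graded algebra of
compatible families indexed by $A\subseteq[k]$. Thus
\[
P_0^*\;=\;E_T^*\qquad\text{and}\qquad P_n^*\;=\;P_E(\vsc).
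\]
By Remark \ref{homotopy}, restriction to the orbits defines a
homomorphism of $E_T^*$-algebras
\[
\rho_k\colon E_T^*(X_k)\lra P_k^*,\qquad \rho_k(y)_A=y|_{O_A}.
\]

Fix $k\geq1$. Let $\widetilde P_k^*$ consist of those $f\in P_k^*$
whose component $f_k$ at $p_k$ is zero, and let $(e_A)$ be the
compatible family $\rho_{k-1}(e(L_k))$.

\begin{prop}\label{divide}
There is an isomorphism
$\varPsi\colon P_{k-1}^{*-2}\to\widetilde P_k^*$, given by
\[
\varPsi(g)_A\;=\;
\begin{cases}
e_A\,g_A&\text{if $k\notin A$,}\\
0&\text{if $k\in A$.}
\end{cases}
\]
\end{prop}
\begin{proof}
For each $A\subseteq[k-1]$, Proposition \ref{thom}.2 and Lemma
\ref{short} provide an exact sequence
\begin{equation}\label{ses}
0\lra E_T^{*-2}(O_A)\xrightarrow{\;e_A\;}E_T^*(O_A)\lra
E_T^*(O_{A\cup k}).
\end{equation}
If $f$ lies in $\widetilde P_k^*$, then $f_B=f_k|_B=0$ for every $B$
containing $k$. So an element of $\widetilde P_k^*$ is the same thing
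as a compatible family $(f_A)_{A\subseteq[k-1]}$ with
$f_A|_{A\cup k}=0$ for every $A$. By \eqref{ses}, the last condition
holds exactly when $f_A=e_Ag_A$ for some $g_A$, which is then unique.
For $A\subseteq B\subseteq[k-1]$ we have $e_A|_B=e_B$, and hence
\[
f_A|_B-f_B\;=\;e_B\,(g_A|_B-g_B).
\]
Multiplication by $e_B$ is monic, again by \eqref{ses}. So $(f_A)$ is
compatible if and only if $(g_A)$ is.
\end{proof}

\section{Cohomological applications}\label{coap}

It remains to compare the two Thom isomorphisms.

\begin{thm}\label{supmain}
Let $\chi$ be divisive, and let $E_T^*(-)$ satisfy Assumptions
\ref{asss}. Then restriction to orbits is an isomorphism
$E_T^*(\Pc)\to P_E(\vsc)$ of graded $E_T^*$-algebras. In particular:
\begin{enumerate}
\item[{\bf 1.}] $K_T^*(\Pc)\cong P_K(\vsc)$ as $K_T^*$-algebras;
\item[{\bf 2.}] $\MU_T^*(\Pc)\cong P_{\MU}(\vsc)$ as
$\MU_T^*$-algebras;
\item[{\bf 3.}] $H_T^*(\Pc;R)\cong P_{HR}(\vsc)$ as
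$H^*(BT;R)$-algebras, for any evenly graded commutative ring $R$.
\end{enumerate}
\end{thm}
\begin{proof}
We show by induction that every $\rho_k$ is bijective; the theorem is
the case $k=n$. The map $\rho_0$ is the identity. For $k\geq1$, use
Proposition \ref{thom}.1 to write the Thom isomorphism of $L_k$ as
$\varPhi_k\colon E_T^{*-2}(X_{k-1})\to E_T^*(X_k,p_k)$, and consider
the square
\[
\begin{CD}
E_T^*\oplus E_T^{*-2}(X_{k-1})
@>{(c,y)\,\mapsto\,c+\varPhi_k(y)}>>E_T^*(X_k)\\
@V{1\oplus\rho_{k-1}}VV@VV{\rho_k}V\\
E_T^*\oplus P_{k-1}^{*-2}@>{(c,g)\,\mapsto\,c+\varPsi(g)}>>P_k^*.
\end{CD}
\]
The class $\varPhi_k(y)$ vanishes at $p_k$, and hence on every $O_A$
with $k\in A$, by compatibility. The other $O_A$ lie in $X_{k-1}$,
where $\varPhi_k(y)$ restricts to $e(L_k)y$ by \eqref{zerosec}. So the
square commutes.

Evaluation at $p_k$ splits the constants off both algebras on the
right, leaving $E_T^*(X_k,p_k)$ and $\widetilde P_k^*$ respectively.
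The upper map is therefore bijective by the Thom isomorphism, and the
lower by Proposition \ref{divide}. The left-hand map is bijective by
induction, so $\rho_k$ is too.
\end{proof}

By \eqref{quot}, the algebra $P_E(\vsc)$ vanishes in odd dimensions
whenever $E_T^*$ does. This is so for $K_T^*$ \cite{Seg} and for
$\MU_T^*$ \cite{Com}, and Theorems \ref{main1} and \ref{main2} follow.
The evenness of $\MU_T^*$ is used only for the final clause of Theorem
\ref{main2}, where it is unavoidable because $\MU_T^*$ is a summand of
$\MU_T^*(\Pc)$.

\begin{rem}
Theorem \ref{supmain} applies as it stands to $K^*(ET\times_T-)$ and
$\MU^*(ET\times_T-)$. It identifies their values on $\Pc$ with the
algebras of piecewise formal power series found in
\cite[Section~6]{HHRW}, without recourse to completion theorems.
\end{rem}

\begin{rem}
The proof also supplies an $E_T^*$-basis for $E_T^*(\Pc)$, namely
$b_0=1$ and $b_m=\varPhi_n\cdots\varPhi_{n-m+1}(1)$ for
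$1\leq m\leq n$. The fibre of $L_k$ over $p_i$ is
$\alpha_k\alpha_i^{-\chi_k/\chi_i}$, so
\[
b_m|_{p_i}\;=\;\prod_{k>n-m}e\big(\alpha_k\alpha_i^{-\chi_k/\chi_i}\big)
\quad\text{for $i\leq n-m$},
\]
and $b_m|_{p_i}=0$ otherwise. The $b_m$ play the part of Newton's
interpolation polynomials, and the coordinates of a class are the
divided differences of its values at the fixed points. For unweighted
projective spaces, such bases are familiar from the theory of
equivariant formal group laws \cite{CGK1}.
\end{rem}

\begin{exa}
Take $\chi=(1,1,2)$ and $E=K$, with $e(\alpha^w)=1-\alpha^w$ and the
Bott element suppressed. The piecewise Laurent polynomial $\epsilon$ of
\cite[Section 4]{HHRW} has values $(0,\,1-\alpha_1^2,\,1-\alpha_2)$ at
$p_0$, $p_1$, $p_2$. Subtracting the last value and dividing by
$(1-\alpha_2,\,1-\alpha_2\alpha_1^{-2})$ leaves $(-1,\,-\alpha_1^2)$.
Subtracting the last value once more and dividing by $1-\alpha_1$
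leaves $-(1+\alpha_1)$. So $\epsilon$ is realised by the class
\[
(1-\alpha_2)\,b_0\;-\;\alpha_1^2\,b_1\;-\;(1+\alpha_1)\,b_2.
\]
\end{exa}

\section{The non-divisive case}\label{nondiv}

Holm and Williams \cite{HW} show that Theorem \ref{supmain}.1 holds for
all weights when $n=2$. For $n=3$ it does not.

\begin{prop}\label{counter}
The group $K_T^1(\bP(2,2,3,3))$ is non-zero.
\end{prop}
\begin{proof}
Write $X=\bP(2,2,3,3)$, and let $t\in T$ be the class of
$(1,\omega,1,-1)$, where $\omega$ is a primitive cube root of unity. A
point $[z]$ is fixed by $t$ exactly when some $(s^2,s^2,s^3,s^3)$
agrees with $(1,\omega,1,-1)$ in all positions where $z_i\neq0$. As $s$
ranges over the sixth roots of unity, $(s^2,s^3)$ ranges over all pairs
of a cube root and a square root of unity. The fixed set of $t$ is
therefore
\[
F\;=\;\{[z]:z_0z_1=z_2z_3=0\},
\]
which is a cycle of four $2$-spheres. Its points with non-negative real
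coordinates form a circle $S$, which projects homeomorphically onto
$F/T$.

Let $\mathfrak p$ be the prime ideal of the representation ring
$R(T)=K_T^0$ consisting of the virtual characters that vanish at $t$.
Segal's localisation theorem \cite[Proposition 4.1]{Seg} states that
restriction $K_T^*(X)_{\mathfrak p}\to K_T^*(F)_{\mathfrak p}$ is an
isomorphism. Let $y\in K_T^1(F)$ be the pullback of a generator of
$K^1(F/T)\cong\Z$. The cyclic group $C$ generated by $t$ acts trivially
on $S$, so we may form the composition
\[
K_T^1(F)\lra K_C^1(S)\;\cong\;R(C)\otimes K^1(S)\;\cong\;R(C)\lra\C
\]
of restriction with evaluation at $t$. It sends $ay$ to $\pm a(t)$ for
every $a\in R(T)$. So no element outside $\mathfrak p$ annihilates $y$,
and $K_T^1(X)_{\mathfrak p}\cong K_T^1(F)_{\mathfrak p}$ is non-zero.
\end{proof}

It is conjectured in \cite[Section 6]{HHRW} that
$K_T^*(X_\varSigma)\cong P_K(\varSigma)$ for every projective toric
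variety with free and even integral cohomology. All weighted projective
spaces have such cohomology \cite{Kaw}, and $P_K(\varSigma)$ always
vanishes in odd dimensions. Proposition \ref{counter} therefore
disproves this conjecture as a statement about graded rings. It says
nothing about dimension zero alone.

\end{document}
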